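\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\en}{\mathsf{h}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\idty}{\mathbf{1}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tav}[1]{\overline{\langle #1\rangle}}
\newcommand{\tr}{\mathop\mathrm{Tr}\nolimits}
\newenvironment{proof}{\par\noindent{\bf Proof:}\par\noindent}{\par\hfill$\blacksquare$\par\medskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\centerline{\LARGE \bf Transport and dynamical entropy}
\smallskip
\centerline{\LARGE \bf for interacting Fermions}
\bigskip\bigskip

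\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract}
We prove that interacting quantum systems feed traps, and generate
Alicki--Lindblad--Fannes entropy, at a non-zero asymptotic rate. The first
part concerns a Fermi gas with a smooth pair potential of finite range,
arbitrary on the line and repulsive in higher dimensions. At every
temperature, chemical potential and coupling strength, the number of
particles caught by a planar trap is of the order of area times time, and the
dynamical entropy of the gas on the line or in a tube is infinite. The second
part concerns lattice chains. A local conserved charge that overlaps with the
energy current is shown to force a strictly positive dynamical entropy at
every temperature. This covers the Heisenberg, XYZ and Hubbard chains. No
ergodic hypothesis, expansion or exact solution is used.
\bigskip

\section{Introduction}

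Does the time evolution of an interacting quantum system have a positive
dynamical entropy? Quantum versions of the Kolmogorov--Sinai invariant, such
as the CNT~entropy~\cite{cnt} and the ALF~entropy~\cite{af}, vanish for finite
systems, so that the question is one about infinitely many particles and
infinitely long times.

For free Fermions the answer can be read off from the one-particle spectrum.
This goes back to St{\o}rmer and Voiculescu~\cite{sv} for the CNT~entropy.
Alicki, Fannes, Haegeman and Vanpeteghem~\cite{afhv} tied the ALF~entropy to
transport. They bounded it from below by the current into a localised trap,
and showed that this current survives at large times when the trap state has
an absolutely continuous spectrum and dies out when the spectrum is singular.
Both steps use the one-particle description.

Much less is known in the presence of interactions. Miyadera and
Ohya~\cite{mo} proved that the ALF~entropy of a spin chain is finite. A
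R\'enyi version was studied numerically by Prosen~\cite{pro}. Cao~\cite{cao}
recently computed a positive rate for a variant of the CNT~entropy in which an
extensive observable, rather than a local one, is monitored. Localised losses
have been treated exactly for free Fermions~\cite{ac} and by renormalisation
group arguments for interacting ones~\cite{fro}. We are not aware of a proof
that local partitions generate entropy at a positive rate under a genuinely
interacting Hamiltonian dynamics, nor of a proof that an interacting Fermi gas
sustains a current into a trap.

The purpose of this paper is to give such proofs. We first consider a Fermi
gas in equilibrium in a long box, with a smooth pair potential of finite
range. The potential is arbitrary in one dimension and repulsive in higher
dimensions, and its strength is not restricted. We show that a trap across the
box, however weak, catches a number of particles of the order of area times
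time (Theorem~\ref{thtrap}). Next we show that local partitions generate
entropy at an arbitrarily large rate per unit area, so that the ALF~entropy is
infinite (Theorem~\ref{thgas}). Both bounds are uniform in the length and in
the cross-section of the box. On a lattice we show that Mazur's criterion for
a Drude weight~\cite{maz,znp}, checked once at infinite temperature, implies a
strictly positive entropy at all temperatures (Theorem~\ref{thchain}).

The role of the absolutely continuous spectrum is taken over by the
conservation of momentum. Doyon~\cite{doy} used a difference of pressures to
bound the current between two reservoirs from below, assuming that a steady
state exists and that the pressure behaves regularly in the transient region.
We use the same physical idea. Hypotheses on the dynamics are avoided by
bounding the pressure of an \emph{arbitrary} state, from above and from below,
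in terms of its excess free energy. The tools are classical: a virial estimate
of Morawetz type~\cite{mor}, localisation in Fock space~\cite{hls}, the
relation between pressure and dilations, see e.g.~\cite{ny}, and an entropy
inequality of Lindblad~\cite{lin}.

Three questions are left open. We do not treat a bounded trap in a gas filling
all of $\Rl^d$ with $d\ge2$, nor lattice chains without additional
conservation laws. Also, as in~\cite{afhv}, our partitions drive the system
out of equilibrium, and we make no claim about the CNT~entropy.

Section~\ref{sclass} illustrates the mechanism on a classical fluid. Traps in
the Fermi gas are the subject of Section~\ref{strap}, the entropy of the gas
is computed in Section~\ref{sgas}, and chains are treated in
Section~\ref{schain}.

\section{Traps in a classical fluid}
\label{sclass}

This section is only motivation. Diffusing particles leave a depleted layer in
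front of an absorbing wall, and the current decays like $t^{-1/2}$. Collisions
make the individual particles of a gas diffuse, so one could expect them to
destroy the constant current of the free gas. They do, however, conserve
momentum. Consider an isothermal fluid with density $n$, velocity $u$ and
speed of sound $c$,
\begin{equation*}
 \partial_tn+\partial_x(nu)=0,\qquad \partial_t(nu)+\partial_x(nu^2+c^2n)=0,
\end{equation*}
initially at rest with density $n_0$ on $x>0$ and absorbed at the origin. In
the region $0<x<ct$ the solution is $u=x/t-c$, $n=n_0\,\e^{u/c}$, and the
current into the trap has the constant value $n_0c/\e$.

We cannot assume such equations for a quantum gas, as they presuppose local
equilibrium. A cruder argument survives. If the current into a trap died out,
the trap would be empty and the stress would vanish there, while the distant
gas would retain its positive pressure. The unbalanced force would produce a
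momentum proportional to $t$, at a cost in free energy that an idle trap
cannot pay. In the same way, a source cannot choke on its own particles, since
the pressure it would build up pushes them away. We now turn these two
arguments into proofs.

\section{Traps in an interacting Fermi gas}
\label{strap}

Points of $\Rl^d$ are written $z=(x,y)$ with $x\in\Rl$, and $p:=-i\partial_x$.
The gas lives in the box $(-L,L)\times(0,w)^{d-1}$, where $w$ is a positive
integer. Its cross-section has area $\Sigma:=w^{d-1}$. The Hamiltonian on the
antisymmetric Fock space is
\begin{equation*}
 H=T+V,\qquad T=-\sum_j\Delta_j,\qquad V=\sum_{i<j}v(z_i-z_j),
\end{equation*}
with Dirichlet boundary conditions, and $N$ is the number operator. Throughout
Sections~\ref{strap} and~\ref{sgas} we assume the following.
\begin{itemize}
\item
 $v$ is real, smooth and radial, and vanishes for $|z|\ge r$.
\item
 If $d\ge2$, the radial derivative of $v$ is non-positive, and it is strictly
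 negative for $0<|z|\le r_0$, for some $r_0>0$.
\end{itemize}
We fix $0<\beta<\infty$ and $\mu\in\Rl$. Positive constants $c$ and $C$ may
change from line to line. They may depend on $d,v,\beta,\mu$, on the trap and
on the time step of Section~\ref{sgas}, but never on $L$, $w$, the state or
the time.

A density matrix $\rho$ is \emph{admissible} if it commutes with $N$ and
$\tr\rho\,(T+N^2)<\infty$. Unbounded observables are understood as quadratic
forms. Expectations and free energies are taken \emph{per unit area}:
\begin{equation*}
 \av O_\rho:=\frac1\Sigma\tr\rho\,O,\qquad
 \F(\rho):=\av{H-\mu N}_\rho-\frac{S(\rho)}{\beta\Sigma},
\end{equation*}
where $S$ is the von~Neumann entropy. The Gibbs state minimises $\F$. We
denote the minimum for a box of length $2L$ by $F(2L)$, and the excess free
energy by
\begin{equation*}
 D(\rho):=\F(\rho)-F(2L)\ge0.
\end{equation*}
For a function $g$ of $x$ we put
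\begin{equation*}
 N[g]:=\sum_jg(x_j),\quad T[g]:=\sum_jp_j\,g(x_j)\,p_j,\quad
 A[g]:=\frac12\sum_j\bigl(g(x_j)p_j+p_jg(x_j)\bigr).
\end{equation*}
Finally, we cut the tube $\Rl\times(0,w)^{d-1}$ into the unit cells $Q$ of the
lattice $\Ir^d$. The cell $Q$ contains $n_Q$ particles and its centre has
first coordinate $x_Q$.

We need two static inequalities. If $d=1$, the Pauli principle and the Neumann
eigenvalues of an interval give
\begin{equation}
 T[1_Q]\ge\pi^2\sum_{0\le k<n_Q}k^2\ge n_Q^3-Cn_Q.
\label{pauli}
\end{equation}
As $|V|\le C\sum_Qn_Q^2$, it follows that $T/4+V\ge c\sum_Qn_Q^2-CN$. The last
inequality also holds for $d\ge2$, because then $v\ge0$ and $v(0)>0$. Suppose
now that all particles of an admissible state lie in a slab of length $\ell$.
The variational principle for the free gas, $\log(1+s)\le s$ and the free
bound on the Dirichlet heat kernel give
\begin{equation*}
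 \av{T/4+MN}_\rho-\frac{S(\rho)}{\beta\Sigma}\ge-C\ell\,\e^{-\beta M},
 \qquad M\in\Rl.
\end{equation*}
For such a state we therefore have, for all real $M$,
\begin{equation}
 \F(\rho)\ge c\,\Bigl\langle T+\sum_Qn_Q^2\Bigr\rangle_\rho
 -(C_0+M)\av N_\rho-C\ell\,\e^{-\beta M}.
\label{stable}
\end{equation}

Next, let $\theta\in C_c^\infty(\Rl)$ take values in $[0,\pi/2]$ and put
$\chi:=\sin\theta(x)$, $\xi:=\cos\theta(x)$. The isometry
$\psi\mapsto\chi\psi\oplus\xi\psi$ lifts to an isometry of the Fock space into
its tensor square. The image of an admissible $\rho$ has admissible marginals
$\rho^\chi$ and $\rho^\xi$. Their $k$-particle density matrices are those of
$\rho$, multiplied on both sides by $\chi^{\otimes k}$, respectively
$\xi^{\otimes k}$, see~\cite{hls}. By subadditivity,
$S(\rho)\le S(\rho^\chi)+S(\rho^\xi)$. The kinetic energies of the marginals
add up to $\av{T+N[\theta'^2]}_\rho$ and their potential energies to
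$\av{V-\sum_{i\ne j}\chi(x_i)^2\xi(x_j)^2v(z_i-z_j)}_\rho$. Hence
\begin{equation}
 \F(\rho^\chi)+\F(\rho^\xi)\le\F(\rho)+\av{Z_\theta}_\rho,\qquad
 Z_\theta:=N[\theta'^2]+\sum_{i\ne j}\chi(x_i)^2\,v_-(z_i-z_j).
\label{split}
\end{equation}
Here $v_-:=\max(-v,0)$, which vanishes if $d\ge2$.

Our first lemma says that the excess free energy controls the local energy
\begin{equation*}
 E_\ell:=\sum_j\nabla_j^*\,1_{\{|x_j|\le\ell\}}\nabla_j+\sum_{|x_Q|\le\ell}n_Q^2.
\end{equation*}

\begin{lemma}
\label{llocal}
 For admissible $\rho$ and $\ell\ge1$ we have
 $\av{E_\ell}_\rho\le C\bigl(\ell+D(\rho)\bigr)$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge r+4$. Choose $\theta$ equal to $\pi/2$ for
$|x|\le\ell+1$ and to $0$ for $|x|\ge\ell+2$, with $|\theta'|\le2$. Then
$E_\ell$ has the same expectation in $\rho$ and in $\rho^\chi$.
In~(\ref{split}) we use $\F(\rho^\xi)\ge F(2L)$, and we bound $\F(\rho^\chi)$
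by~(\ref{stable}) with $M=-C_0$. This gives
\begin{equation*}
 c\,\av{E_\ell}_\rho\le C\ell+D(\rho)+\av{Z_\theta}_\rho.
\end{equation*}
For any $\epsilon>0$ we have $n_Q\le\epsilon n_Q^2+C_\epsilon$ and, if $d=1$,
also $n_Q^2\le\epsilon T[1_Q]+C_\epsilon$ by~(\ref{pauli}). Therefore
$\av{Z_\theta}_\rho\le\epsilon\av{E_{2\ell}}_\rho+C_\epsilon\ell$, and a small
$\epsilon$ yields
\begin{equation*}
 \av{E_\ell}_\rho\le C\bigl(\ell+D(\rho)\bigr)+\tfrac14\av{E_{2\ell}}_\rho.
\end{equation*}
We iterate this inequality. The remainder tends to zero because
$E_\ell\le T+N^2$ for all $\ell$.
\end{proof}

The longitudinal stress, smeared with a function $g$, is
\begin{equation*}
 \Pi[g]:=2T[g]-\tfrac12N[g'']+\sum_{i<j}\tilde g(x_i,x_j)\,u(z_i-z_j),
 \qquad u(z):=-x\,\partial_xv(z),
\end{equation*}
where $\tilde g(x,x')$ is the mean of $g$ between $x$ and $x'$. For
$f\in C_c^\infty(-L,L)$ a direct computation gives $i[H,A[f]]=\Pi[f']$. Along
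the Schr\"odinger evolution of an admissible state we thus have
\begin{equation}
 \frac{\dd}{\dd t}\av{A[f]}=\av{\Pi[f']}.
\label{virial}
\end{equation}
Indeed, $V$ is bounded for a fixed number of particles, and~(\ref{virial})
follows by partial integration for vectors in the domain of $T$. There are no
boundary terms, as $f\partial_x$ is tangent to the walls. The integrated
identity extends to the form domain by continuity, and to admissible states by
summation.

For $R\ge1$ we use the weight
\begin{equation*}
 g_R(x):=\frac1{R\cosh(x/R)},\qquad |g_R'|\le\frac{g_R}R,\qquad |g_R''|\le g_R.
\end{equation*}
It varies by a bounded factor over bounded distances and
$\sum_Qg_R(x_Q)\le C\Sigma$. Constants do not depend on $R$. The next lemma
shows that a high density entails a high stress.

\begin{lemma}
\label{lcoercive}
 There is a function $\Phi\ge0$ with $\Phi(n)/n\to\infty$ such that
 \begin{equation*}
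  Y_R:=T[g_R]+\sum_Qg_R(x_Q)\,\Phi(n_Q)\le\Pi[g_R]+C\Sigma.
 \end{equation*}
 If $d=1$ one can take $\Phi(n)=cn^3$.
\end{lemma}

\begin{proof}
If $d=1$, then by~(\ref{pauli})
\begin{equation*}
 \Pi[g_R]-T[g_R]\ge\sum_Qg_R(x_Q)\bigl(cn_Q^3-Cn_Q^2\bigr),
\end{equation*}
and the claim follows.

If $d\ge2$, then $u\ge0$. Cut each cell into a fixed number of equal cubes $P$
of diameter at most $r_0$. Let $\kappa_k$ be the infimum of the form
$p_1^2+p_2^2+(k-1)\,u(z_1-z_2)$ over normalised $\psi\in H^1(P\times P)$. We
claim that $\kappa_k\uparrow\infty$. Suppose that the form is at most $M$ on
$\psi$. By the Sobolev inequality in the variable $x_1$, the event
$|x_1-x_2|<a$ has probability at most $Ca(1+M)$. On its complement $u$ is
bounded below by some $u_a>0$, so the complement has probability at most
$M/((k-1)u_a)$. Taking first $a$ small and then $k$ large makes the sum of
these bounds less than 1. This proves the claim.

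On the part of configuration space where $k\ge2$ given particles lie in $P$,
\begin{equation*}
 \sum_jp_j^2+\sum_{i<j}u(z_i-z_j)
 =\frac1{k-1}\sum_{i<j}\bigl(p_i^2+p_j^2+(k-1)u(z_i-z_j)\bigr)
 \ge\frac{k\,\kappa_k}2,
\end{equation*}
the sums running over these particles. Some cube of the cell $Q$ contains a
fixed fraction of its particles. Dropping the other non-negative terms, we get
\begin{equation*}
 \Pi[g_R]-T[g_R]\ge\sum_Qg_R(x_Q)\bigl(2\Phi(n_Q)-Cn_Q\bigr)
\end{equation*}
with $\Phi\ge0$ superlinear. Finally, $\Phi(n)-Cn$ is bounded below.
\end{proof}

Averaged over a long distance, the stress can only be small at a cost in free
energy proportional to that distance.

\begin{lemma}
\label{lpressure}
 Let $g\in C_c^\infty(-1,1)$ be non-negative with integral 1 and put
 $g^\ell(x):=g(x/\ell)/\ell$. There are $c_*,C>0$, with $C$ depending on $g$,
 such that for admissible $\rho$ and $1\le\ell<L$
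 \begin{equation*}
  \av{\Pi[g^\ell]}_\rho\ge c_*-C\,\frac{1+D(\rho)}\ell.
 \end{equation*}
\end{lemma}

\begin{proof}
We compress the gas. Let $G:=\ell g^\ell$ and, for small $\epsilon>0$, let
$\phi$ be a primitive of $1-\epsilon G$. The formula
$(U\psi)(\phi(x),y)=\phi'(x)^{-1/2}\psi(x,y)$ defines a unitary map onto the
one-particle space of a box of length $2L-\epsilon\ell$. Its second
quantisation preserves entropy, particle number and transverse kinetic energy.
Moreover
\begin{align*}
 \|p\,U\psi\|^2
 &=\int\frac1{\phi'^2}\Bigl|\partial_x\psi+\frac{\epsilon G'}{2\phi'}\psi\Bigr|^2\\
 &=\|p\psi\|^2+\epsilon\int\Bigl(2G|\partial_x\psi|^2-\tfrac12G''|\psi|^2\Bigr)
 +O(\epsilon^2)\int_{|x|\le\ell}\bigl(|\partial_x\psi|^2+|\psi|^2\bigr).
\end{align*}
The difference $x_i-x_j$ is multiplied by $1-\epsilon\tilde G(x_i,x_j)$. The
energy of a pair therefore changes by $\epsilon\tilde Gu+O(\epsilon^2)$, and
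only pairs at distance at most $2r$ in $|x|\le\ell+2r$ are affected. The
variational principle in the shorter box and Lemma~\ref{llocal} give
\begin{equation*}
 F(2L-\epsilon\ell)\le F(2L)+D(\rho)+\epsilon\ell\av{\Pi[g^\ell]}_\rho
 +C\epsilon^2\bigl(\ell+D(\rho)\bigr).
\end{equation*}

The vacated slab has room for $(c\epsilon\ell-C)\Sigma$ unit cubes at distance
at least $r$ from each other and from the shorter box. The Gibbs state of a
unit cube has a strictly negative free energy, as its partition function
exceeds 1. A product trial state thus gives
$F(2L)\le F(2L-\epsilon\ell)-2c_*\epsilon\ell+C$ for some $c_*>0$. We add the
two inequalities and fix $\epsilon$ sufficiently small.
\end{proof}

We now turn to dynamics. A \emph{driven evolution} $(\rho_s)_{0\le s\le t}$
starts from the Gibbs state and follows the Schr\"odinger equation, except at
finitely many times, possibly random, at which it jumps to another admissible
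state. A bar denotes the average over $[0,t]$ and over the randomness. We put
\begin{equation*}
 W:=\frac1t\sup_{s\le t}\mathbb E\,D(\rho_s),\qquad
 I[f]:=\frac1t\,\Bigl|\mathbb E\sum\text{jumps of }\av{A[f]}\Bigr|.
\end{equation*}
These are the power and the force supplied by the driving. If $f$ is smooth,
$|f|\le2$ and $f$ is supported in $[-\ell,\ell]$ with $1\le\ell<L$, then
$\pm A[f]\le E_{\ell+1}$. Integrating~(\ref{virial}) and using
Lemma~\ref{llocal}, we obtain the momentum balance
\begin{equation}
 \bigl|\tav{\Pi[f']}\bigr|\le C\Bigl(\frac\ell t+W\Bigr)+I[f].
\label{balance}
\end{equation}
Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$
and let $f_{R,t}(x):=\zeta(x/t)\int_0^xg_R$. The following estimate shows that
a bounded power and a bounded force cannot pile up particles anywhere near the
origin, however long they act.

\begin{proposition}
\label{pmorawetz}
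 For any driven evolution, $t\ge R\ge1$ and $L\ge3t$,
 \begin{equation*}
  \tav{Y_R}\le C\bigl(1+W+I[f_{R,t}]\bigr).
 \end{equation*}
\end{proposition}

\begin{proof}
The function $g:=g_R-f_{R,t}'$ vanishes for $|x|\le t$. For $|x|\ge t$ we have
$g_R\le2g_t$, because $s\e^{-s}$ decreases for $s\ge1$. Hence
$|g|+|g''|\le Cg_t$ everywhere, and
\begin{equation*}
 |\av{\Pi[g]}_\rho|\le\frac Ct\sum_{k\ge1}\e^{-k}\av{E_{kt}}_\rho
 \le C\Bigl(1+\frac{D(\rho)}t\Bigr)
\end{equation*}
by Lemma~\ref{llocal}. Write $\Pi[g_R]=\Pi[f_{R,t}']+\Pi[g]$ and apply
Lemma~\ref{lcoercive} and~(\ref{balance}).
\end{proof}

A trap is specified by a profile $\theta$ as above and by a rate $\lambda>0$.
It fires at the times of a Poisson process of rate $\lambda$. At each firing a
particle at $x$ is caught with probability $\chi(x)^2$, that is, $\rho$ is
replaced by $\rho^\xi$. This is the quasi-free absorbing map of~\cite{afhv},
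with a multiplication operator in place of a finite rank perturbation of the
identity. Random times are used so that the gas cannot dodge the trap by a
periodic motion. Let $N_\theta(t)$ be the mean number of particles caught up
to time $t$, starting from the Gibbs state.

\begin{theorem}
\label{thtrap}
 Suppose that $\theta>0$ on $[-r,r]$. There are $c,C,t_0>0$ such that
 \begin{equation*}
  c\,\Sigma\,t\le N_\theta(t)\le C\,\Sigma\,t
 \end{equation*}
 for all $t\ge t_0$, all $L\ge3t$ and all $w$.
\end{theorem}

\begin{proof}
Put
\begin{equation*}
 J:=\tav{N[\chi^2]},\qquad
 \mathcal E:=\overline{\Bigl\langle T+\sum\nolimits_Qn_Q^2\Bigr\rangle_{\rho_s^\chi}},
 \qquad \mathcal Z:=\tav{Z_\theta},\qquad \mathcal Y:=\tav{Y_1}.
\end{equation*}
These are finite, since a firing does not increase $\av{N^2}$ and raises the
energy by at most $C\av{N^2}$. The mean of a sum over the firing times is
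$\lambda$ times the mean of the corresponding time integral. In particular
$N_\theta(t)=\lambda J\Sigma t$.

By~(\ref{split}), a firing changes $D$ by at most
$\av{Z_\theta}_\rho-\F(\rho^\chi)$. Summing over the firings and
applying~(\ref{stable}) to $\rho^\chi$, we find for every $M\ge0$
\begin{equation}
 W+\mathcal E\le C\bigl(\mathcal Z+(1+M)J+\e^{-\beta M}\bigr).
\label{budget}
\end{equation}
Since $\chi(fp+pf)\chi=f\chi^2p+pf\chi^2$, and similarly for $\xi$, a firing
changes $\av{A[f]}$ by $-\av{A[f]}_{\rho^\chi}$. Therefore
\begin{equation}
 I[f]\le C\mathcal E\qquad\text{if }|f|\le2.
\label{force}
\end{equation}
Proposition~\ref{pmorawetz} now gives $\mathcal Y\le C(1+\mathcal Z+J)$. On
the other hand $\mathcal Z+J\le\epsilon\mathcal Y+C_\epsilon$ for each
$\epsilon>0$: indeed $\Phi$ is superlinear, and it is cubic when $v_-\ne0$.
Hence $\mathcal Y\le C$ and $J\le C$, which is the upper bound.

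If the lower bound fails, then $J\to0$ along a sequence of triples $(t,L,w)$
with $t\to\infty$ and $L\ge3t$. As $\theta$ is non-negative with bounded
second derivative, $\theta'^2\le C\theta\le C\chi$. The Schwarz inequality and
$\mathcal Y\le C$ then give $\tav{N[\theta'^2]}\le C\sqrt J$. If $d=1$, let
$n$ count the particles within distance $r$ of the support of $\theta$. The
second term of $Z_\theta$ is at most $CN[\chi^2]\,n\le CN[\chi^2]^{1/2}n^{3/2}$,
so its average is at most $C\sqrt{J\mathcal Y}$. Thus $\mathcal Z\to0$ in all
cases. As $M$ is arbitrary in~(\ref{budget}), also $W\to0$ and
$\mathcal E\to0$.

Choose $0<a<1$ such that $\theta>0$ on $[-r-a,r+a]$, and $g$ as in
Lemma~\ref{lpressure} with support in $[-a,a]$. Only particles in
$|x|\le r+a$, where $\chi$ is bounded away from zero, contribute to $\Pi[g]$.
There
$|\partial_x\psi|^2+|\psi|^2\le C(|\partial_x(\chi\psi)|^2+|\chi\psi|^2)$, and
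the pair density of $\rho$ is bounded by a multiple of that of $\rho^\chi$.
Consequently
\begin{equation*}
 \bigl|\tav{\Pi[g]}\bigr|\le C\mathcal E\to0.
\end{equation*}
Fix $0<\delta<1$, put $\ell=\delta t$ and apply~(\ref{balance})
and~(\ref{force}) to $f(x):=\int_{-\infty}^x(g-g^\ell)$. We obtain
\begin{equation*}
 \limsup\tav{\Pi[g^\ell]}\le C\delta.
\end{equation*}
But $\overline D/\ell\le W/\delta\to0$, so that
$\liminf\tav{\Pi[g^\ell]}\ge c_*$ by Lemma~\ref{lpressure}. For small $\delta$
this is a contradiction.
\end{proof}

In the language of~\cite{afhv}, where $N(t)\sim t^{1-\gamma}$, the exponent
$\gamma$ is zero for all these interactions, although a diffusing medium has
$\gamma=1/2$. Nothing was assumed about the phase of the gas or about
uniqueness of its equilibrium state.

\section{Dynamical entropy of an interacting Fermi gas}
\label{sgas}

We recall the construction of~\cite{af}. Fix a time step $\tau>0$ and let
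$\Theta(X):=\e^{i\tau H}X\e^{-i\tau H}$. A partition is a finite family
$\X=(X_\alpha)$ with $\sum_\alpha X_\alpha^*X_\alpha=\idty$. Its refinement
$\X_t$ consists of the products
\begin{equation*}
 X_{\boldsymbol\alpha}=\Theta^{t-1}(X_{\alpha_{t-1}})\cdots
 \Theta(X_{\alpha_1})X_{\alpha_0},
\end{equation*}
and $\En[\omega,\X_t]$ is the von~Neumann entropy of the correlation matrix
$[\omega(X_{\boldsymbol\alpha'}^*X_{\boldsymbol\alpha})]$. From now on $t$ is
an integer. We call $\X$ local if its elements are polynomials in the field
operators $a(\varphi),a^*(\varphi)$ with smooth $\varphi$ of compact support
in the tube. Writing $\omega_L$ for the Gibbs state, we put
\begin{equation}
 \en:=\sup_{\X\text{ local}}\ \liminf_{t\to\infty}\ \frac1t\,
 \liminf_{L\to\infty}\En[\omega_L,\X_t].
\label{defh}
\end{equation}
The volume tends to infinity first. The correlation matrices have a size
independent of $L$. Hence~(\ref{defh}) is a lower bound for the ALF~entropy of
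any infinite system whose multi-time correlation functions are limit points of
those in the boxes.

Our partitions reset a finite subsystem. Let $\M$ be a unital full matrix
subalgebra of the bounded operators, so that the Hilbert space factorises as
$\Cx^k\otimes\mathfrak K$ with $\M$ acting on the first factor. Let $\sigma$
be a density matrix on $\Cx^k$, with eigenvalues $\sigma_i$ and corresponding
matrix units $e_{ij}\in\M$. For $0<\kappa<1$ put
\begin{equation*}
 \X(\M,\sigma,\kappa):=\{\sqrt{1-\kappa}\,\idty\}\cup
 \{\sqrt{\kappa\sigma_i}\,e_{ij}\mid1\le i,j\le k\}.
\end{equation*}
Without dynamics the refinements stay in $\M$ and their entropy is at most
$2\log k$, so any growth is due to $\Theta$. Starting from the density matrix
$\rho_0$ of $\omega$, define
\begin{equation*}
 \rho_s^+:=(1-\kappa)\rho_s+\kappa\,\sigma\otimes\tr_{\Cx^k}\rho_s,\qquad
 \rho_{s+1}:=\e^{-i\tau H}\rho_s^+\,\e^{i\tau H}.
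\end{equation*}
The first inequality below is Lindblad's~\cite{lin}.

\begin{lemma}
\label{lreset}
 If $S(\rho_0)<\infty$ and $\X=\X(\M,\sigma,\kappa)$, then
 \begin{align}
  \En[\omega,\X_t]&\ge|S(\rho_t)-S(\rho_0)|,
 \label{lindblad}\\
  S(\rho_t)-S(\rho_0)&\ge\kappa\sum_{s=0}^{t-1}\bigl(S(\sigma)-S(\rho_s|_\M)\bigr).
 \label{gain}
 \end{align}
\end{lemma}

\begin{proof}
Let $\Omega$ purify $\rho_0$. The vector
$\sum_{\boldsymbol\alpha}X_{\boldsymbol\alpha}\Omega\otimes|\boldsymbol\alpha\rangle$
is a pure state of the system, the purifying space and a register. Its three
marginals have entropies $S(\rho_t)$, $S(\rho_0)$ and $\En[\omega,\X_t]$.
So~(\ref{lindblad}) is the triangle inequality of Araki and Lieb~\cite{al}. By
subadditivity,
$S(\sigma\otimes\tr_{\Cx^k}\rho)\ge S(\rho)+S(\sigma)-S(\rho|_\M)$,
and~(\ref{gain}) follows by concavity.
\end{proof}

We shall reset many modes to half filling. Each reset creates entropy provided
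the modes have been emptied in the meantime, and
Proposition~\ref{pmorawetz} will guarantee that they are.

Let $R$ be a large integer. Cut each cell in $|x|\le R$ into $R^d$ cubes of
side $1/R$ and place in each cube a normalised, rescaled copy $\varphi$ of a
fixed smooth bump. This gives
\begin{equation*}
 n=2R^{d+1}\Sigma
\end{equation*}
orthonormal modes with $\|\nabla\varphi\|\le CR$ and
$\|\Delta\varphi\|\le CR^2$. Their field operators generate an algebra $\M_R$
of $2^n\times2^n$ matrices, and we take for $\sigma$ its tracial state. The
corresponding reset is gauge covariant.

\begin{lemma}
\label{lwork}
 Let $\rho$ be admissible, let $\rho'=\sigma\otimes\tr_{\Cx^{2^n}}\rho$ and
 let $L>R$. Then $\rho'$ is admissible and, for smooth $f$,
 \begin{align*}
  |\av{H-\mu N}_{\rho'}-\av{H-\mu N}_\rho|
  &\le CR^{d+1}\bigl(R^2+R^d+\av{N[g_R]}_\rho\bigr),\\
  |\av{A[f]}_{\rho'}-\av{A[f]}_\rho|
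  &\le CR^{d+2}\bigl(\|f\|_\infty+\|f'\|_\infty\bigr).
 \end{align*}
\end{lemma}

\begin{proof}
The $2n$ operators $a(\varphi)+a^*(\varphi)$ and $i(a(\varphi)-a^*(\varphi))$
are anticommuting self-adjoint unitaries generating $\M_R$. The state $\rho'$
is the average of $U\rho\,U^*$ over the $4^n$ ordered products $U$ of distinct
generators. We apply the factors of such a product one at a time.

Let $\gamma$ be a generator, with mode $\varphi$ in the cell $Q$. For a
one-particle observable $O=\sum_jo_j$ we have
\begin{equation}
 \|\gamma O\gamma-O\|=\|[O,\gamma]\|\le\|o\varphi\|+\|o^*\varphi\|.
\label{onebody}
\end{equation}
So $\gamma$ changes $T$ by at most $CR^2$, $N$ by at most 2, and $A[f]$ by at
most $CR(\|f\|_\infty+\|f'\|_\infty)$. This proves admissibility and the
second inequality.

Let $B$ be the union of the cells within distance $r$ of $Q$ and $n_B$ the
number of particles in $B$. The part of $V$ due to pairs that are not both in
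$B$ involves no particle in $Q$ and commutes with $\gamma$. If
$v(z)=\int\dd k\,\hat v(k)\e^{ikz}$, the remaining part is
\begin{equation*}
 \frac12\int\dd k\,\hat v(k)\bigl(\varrho_k^*\varrho_k-n_B\bigr),\qquad
 \varrho_k:=\sum_j1_B(z_j)\,\e^{ikz_j}.
\end{equation*}
By~(\ref{onebody}), $\gamma\varrho_k\gamma=\varrho_k+b_k$ with $\|b_k\|\le2$.
The operator $b_k=\gamma[\varrho_k,\gamma]$ changes $n_B$ by at most 2, while
$\varrho_k$ is a multiplication operator with $|\varrho_k|\le n_B$.
Decomposing a vector $\psi$ along the eigenspaces of $n_B$, we get
$|\langle\psi,b_k^*\varrho_k\psi\rangle|\le C\langle\psi,(1+n_B)\psi\rangle$.
As $\hat v$ is integrable,
\begin{equation*}
 \pm(\gamma V\gamma-V)\le C(1+n_B).
\end{equation*}
The generators applied before $\gamma$ have changed the expectation of $n_B$
by at most $CR^d$, since only those in $B$ affect it. Finally, the sum of the
$n_B$ over all $2n$ generators is at most $CR^d$ times the number of particles
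in $|x|\le R+r+1$, hence at most $CR^{d+1}N[g_R]$. Adding up and dividing by
$\Sigma$ gives the first inequality.
\end{proof}

\begin{theorem}
\label{thgas}
 For every $m>0$ there is an $R$, independent of $w$, such that the local
 partition $\X=\X(\M_R,\sigma,m/R^{d+1})$ satisfies
 \begin{equation*}
  \En[\omega_L,\X_t]\ge m\,\Sigma\,t\qquad\text{for }\tau t\ge R
  \text{ and }L\ge3\tau t.
 \end{equation*}
 In particular $\en=\infty$ for all $\beta$, $\mu$, $\tau$ and $w$.
\end{theorem}

\begin{proof}
The resets define a driven evolution on $[0,\tau t]$. Put
\begin{equation*}
 \mathcal Y:=\tav{Y_R},\qquad\nu:=\frac1t\sum_{s=0}^{t-1}\av{N[g_R]}_{\rho_s}.
\end{equation*}
The first average is over continuous time, the second over the instants just
before the resets. Both are finite. A reset to the tracial state does not
lower the entropy, so it raises $D$ by at most the change of $\av{H-\mu N}$.
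Lemma~\ref{lwork} with $\kappa=m/R^{d+1}$ therefore gives
$W\le Cm(R^2+R^d+\nu)$ and $I[f_{R,\tau t}]\le CmR$. By
Proposition~\ref{pmorawetz},
\begin{equation}
 \mathcal Y\le C+Cm\bigl(R^2+R^d+\nu\bigr).
\label{loop1}
\end{equation}

Between two resets
\begin{equation*}
 \Bigl|\frac{\dd}{\dd s}\av{N[g_R]}\Bigr|=2|\av{A[g_R']}|
 \le\av{N[g_R]}+R^{-2}\av{T[g_R]}.
\end{equation*}
We use this to compare each term of $\nu$ with the mean over the preceding
time interval. The term $s=0$ is bounded by Lemma~\ref{llocal}. The result is
\begin{equation}
 \nu\le C\bigl(1+\tav{N[g_R]}+R^{-2}\mathcal Y\bigr).
\label{loop2}
\end{equation}
As $\Phi$ is superlinear, and by H\"older's inequality when $d=1$,
\begin{equation}
 \tav{N[g_R]}\le\epsilon\mathcal Y+C_\epsilon\quad\text{for all }\epsilon>0,
 \qquad
 \tav{N[g_R]}\le C\mathcal Y^{1/3}\quad\text{if }d=1.
\label{loop3}
\end{equation}
Insert~(\ref{loop2}) and~(\ref{loop3}) in~(\ref{loop1}). If $\epsilon$ is small
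and $R$ large, depending on $m$, the terms in $\mathcal Y$ on the right can be
absorbed, and $\mathcal Y\le C_m(R^2+R^d)$. We put this back
into~(\ref{loop2}) and~(\ref{loop3}). For $d=1$ we get $\nu\le C_mR^{2/3}$.
For $d\ge2$ we get $\nu\le C_m(\epsilon+R^{-2})R^d+C_\epsilon$ with $\epsilon$
arbitrary. In both cases
\begin{equation*}
 \nu/R^d\to0\quad\text{as }R\to\infty,
\end{equation*}
uniformly in $w$, in $t\ge R/\tau$ and in $L\ge3\tau t$.

Let $\bar q$ be the occupation $\tr\rho_s\,a^*(\varphi)a(\varphi)$, averaged
over the $n$ modes and over $0\le s<t$. Since
$\sum_\varphi a^*(\varphi)a(\varphi)\le CR\,N[g_R]$, we have
$\bar q\le C\nu/R^d$. With $\eta(q):=-q\log q$, subadditivity and concavity
bound the mean of $S(\rho_s|_{\M_R})$ by $n(\eta(\bar q)+\eta(1-\bar q))$.
As $\kappa n=2m\Sigma$, Lemma~\ref{lreset} gives
\begin{equation*}
 \En[\omega_L,\X_t]\ge2m\Sigma t\bigl(\log2-\eta(\bar q)-\eta(1-\bar q)\bigr),
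\end{equation*}
which exceeds $m\Sigma t$ when $R$ is large.
\end{proof}

\section{Dynamical entropy of interacting chains}
\label{schain}

On a lattice momentum is not conserved, but another local charge can replace
it. Consider a chain of finite-dimensional spins and write $a_x$ for the
translate of an observable $a$ by $x\in\Ir$. Local now means finitely
supported. A local self-adjoint $h$ defines the derivation
$\dot a:=i\sum_x[h_x,a]$, the dynamics $\alpha_s$, and $\Theta:=\alpha_\tau$.
A local self-adjoint $q$ is a \emph{conserved density} with \emph{current} $b$
if $b$ is local, self-adjoint and
\begin{equation*}
 \dot q_x=b_x-b_{x+1}.
\end{equation*}
We fix a conserved density $k$, for instance $k=h$, and denote by
$\omega_\beta$, $\beta\in\Rl$, the Gibbs state of $\beta K$, where
$K=\sum_xk_x$. It is invariant under the dynamics. Its ALF~entropy is
\begin{equation*}
 \en[\omega_\beta,\Theta]:=\sup_{\X\text{ local}}\ \limsup_{t\to\infty}
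 \frac1t\,\En[\omega_\beta,\X_t].
\end{equation*}

We use the absence of phase transitions in one dimension~\cite{ara,br} in the
following form. For local self-adjoint $a$, the logarithm of
$\tr\exp(-\sum_xa_x)$ on an interval of length $n$ is $nP(a)+O(1)$. The Gibbs
state $\omega_\beta$ is unique and is the limit of the Gibbs states on long
rings. The derivative of $P(\beta k-\epsilon a)$ at $\epsilon=0$ exists and
equals $\omega_\beta(a)$, and this is a real analytic function of $\beta$.
Relative entropy is denoted by $S(\cdot|\cdot)$.

\begin{lemma}
\label{lconc}
 Let $\beta\in\Rl$, $\epsilon>0$ and let $a$ be local and self-adjoint. There
 is a $C_\epsilon$ with the following property. Let $\sigma_\beta$ be the
 Gibbs state of $\beta K$ on a finite ring or interval, and $I$ an interval
 such that the $a_x$, $x\in I$, are defined there. Then for every state $\rho$
 \begin{equation*}
  \Bigl|\sum_{x\in I}\bigl(\tr\rho\,a_x-\omega_\beta(a)\bigr)\Bigr|
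  \le\epsilon|I|+C_\epsilon\bigl(1+S(\rho|\sigma_\beta)\bigr).
 \end{equation*}
\end{lemma}

\begin{proof}
Put $a_I:=\sum_{x\in I}a_x$. For real $\delta$ the variational principle gives
\begin{equation*}
 \delta\tr\rho\,a_I\le S(\rho|\sigma_\beta)
 +\log\tr\e^{-\beta K+\delta a_I}-\log\tr\e^{-\beta K}.
\end{equation*}
Removing the terms that cross the ends of $I$ changes both logarithms by
$O(1)$. Their difference is therefore
$|I|\,(P(\beta k-\delta a)-P(\beta k))+O(1)$. Now take $\delta$ small, with
either sign.
\end{proof}

\begin{theorem}
\label{thchain}
 Suppose that there is a conserved density $q$, with current $b$, such that
 $\beta\mapsto\omega_\beta(b)$ is not constant. Then
 \begin{equation*}
  0<\en[\omega_\beta,\Theta]<\infty\qquad\text{for every }\beta\in\Rl.
 \end{equation*}
\end{theorem}

\begin{proof}
The entropy of a translation invariant stationary state of such a chain is
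finite by~\cite{mo}. For the lower bound, fix $\beta$. By analyticity there is
a $\beta'$ with $\omega_{\beta'}(b)\ne\omega_\beta(b)$, and with
$\beta'/\beta>0$ if $\beta\ne0$. Let $\M$ be the algebra of the block
$B=\{1,\ldots,R\}$, $K_B$ the sum of the $k_x$ supported in $B$, and $\sigma$
the Gibbs state of $\beta'K_B$. We use $\X=\X(\M,\sigma,\kappa)$ with $R$
large and $\kappa$ small. Below, constants and $O$-terms are independent of
$R$, $\kappa$ and $t$, while $o$-terms refer to $t\to\infty$ at fixed $R$ and
$\kappa$.

Let $\Lambda(a):=\sum_\alpha X_\alpha^*aX_\alpha$ and let
$\varphi_s:=\omega_\beta\circ(\Lambda\circ\Theta)^s$ be the state after $s$
steps. For fixed $t$, run the same process on a ring and let the length of the
ring tend to infinity. The correlation matrices and the states converge to
those of the infinite chain. Along a subsequence, the bounded changes of $S$
and of the mean of $K$ during the $t$ steps converge to numbers $\delta S$ and
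$\delta K$. The relative entropy of the final to the initial state converges
to
\begin{equation}
 D:=\beta\,\delta K-\delta S\ge0,
\label{relent}
\end{equation}
and Lemma~\ref{lconc} holds for $\varphi_t$ with $D$ on the right.
By~(\ref{lindblad}) it suffices to prove $\liminf|\delta S|/t>0$. Suppose, on
the contrary, that $\delta S=o(t)$ along a sequence of times, to which we
restrict ourselves.

Far from the block nothing happens. Indeed,
\begin{equation*}
 \varphi_s(a)-\omega_\beta(a)
 =\sum_{s'<s}\varphi_{s'}\bigl((\Lambda-\mathrm{id})\Theta^{s-s'}(a)\bigr),
\end{equation*}
and $\Lambda(a)-a=\sum_\alpha X_\alpha^*[a,X_\alpha]$. For local $a$, the
Lieb--Robinson bound~\cite{lr} estimates $\|[\alpha_s(a_x),X_\alpha]\|$ by a
multiple of $\exp(C|s|-|x|)$, uniformly on rings as well. We can therefore fix
$\ell=C_1t$, with an integer $C_1$ depending only on $h$ and $\tau$, such that
for each local $a$
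\begin{equation}
 \sum_{|x|>\ell}\ \sup_{s<t,\ 0\le s'\le\tau}
 \bigl|\varphi_s\bigl(\Lambda(\alpha_{s'}(a_x))\bigr)-\omega_\beta(a)\bigr|=o(1).
\label{cone}
\end{equation}

We first show that the block stays close to its own equilibrium and the chain
as a whole close to $\omega_\beta$. Let $D_B$ be the mean of
$S(\varphi_s|_\M\,|\,\sigma)$ over $0\le s<t$. We have the identity
\begin{equation*}
 S(\sigma)-S(\varphi_s|_\M)=S(\varphi_s|_\M\,|\,\sigma)
 +\beta'\bigl(\tr\sigma K_B-\varphi_s(K_B)\bigr).
\end{equation*}
One step changes the mean of $K$ by
$\kappa(\tr\sigma K_B-\varphi_s(K_B))+O(\kappa)$, the error coming from the
ends of $B$. Hence~(\ref{gain}) gives
\begin{equation}
 \delta S\ge\kappa tD_B+\beta'\,\delta K-C\kappa t.
\label{clausius}
\end{equation}
If $\beta\ne0$, we eliminate $\delta K$ by~(\ref{relent}) and get
$\kappa tD_B+(\beta'/\beta)D\le C\kappa t+o(t)$. If $\beta=0$, then
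$D=-\delta S=o(t)$. Lemma~\ref{lconc} and~(\ref{cone}), applied to $a=k$, then
show that $\delta K=\sum_x(\varphi_t(k_x)-\omega_0(k))=o(t)$. In both cases
\begin{equation}
 D_B\le C+o(1),\qquad D/t\le C\kappa+o(1).
\label{close}
\end{equation}

Next we write the balance of the charge $q$. Put
\begin{equation*}
 A:=\sum_{x=1}^\ell\min(x/R,1)\,q_x,\qquad
 \tilde b:=\int_0^\tau\dd s\,\alpha_s(b).
\end{equation*}
Then $\Theta(A)-A=R^{-1}\sum_{x\in B}\tilde b_x-\tilde b_{\ell+1}$. Moreover
$\|\Lambda(A)-A\|\le C\kappa R$ and $\|\Lambda-\mathrm{id}\|\le2\kappa$.
Summing over the steps and using~(\ref{cone}) for the term at $\ell+1$,
\begin{equation}
 \frac{\varphi_t(A)-\omega_\beta(A)}t
 =\frac1{tR}\sum_{s<t}\sum_{x\in B}\varphi_s(\tilde b_x)
 -\tau\,\omega_\beta(b)+O(\kappa R)+o(1).
\label{charge}
\end{equation}
Let $\epsilon>0$. By Lemma~\ref{lconc} on $I=[R,\ell]$ and~(\ref{close}), the
left hand side is at most $C\epsilon+C_\epsilon\kappa+o(1)$ in absolute value.
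On the right we approximate $\tilde b$ within $\epsilon$ by a local observable
and discard the boundedly many translates that stick out of $B$. Since
$\omega_{\beta'}(\tilde b)=\tau\,\omega_{\beta'}(b)$, Lemma~\ref{lconc} for
the block and~(\ref{close}) show that the first term differs from
$\tau\,\omega_{\beta'}(b)$ by at most $C\epsilon+C_\epsilon/R+o(1)$.
So~(\ref{charge}) implies
\begin{equation*}
 \tau\,|\omega_{\beta'}(b)-\omega_\beta(b)|
 \le C\epsilon+\frac{C_\epsilon}R+C_\epsilon\,\kappa R.
\end{equation*}
This is false if we choose first $\epsilon$ small, then $R$ large and finally
$\kappa$ small.
\end{proof}

We end with the relation to Mazur's criterion and with some examples. Let $j$
be the current of $k$ and write
$\omega(a;a'):=\omega(aa')-\omega(a)\omega(a')$. Suppose that $\beta=0$ or
that $k$ lives on one site. Then $\omega_\beta$ is a product state and the
following sums are finite. Invariance gives
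$\omega_\beta(\dot q_x;k)=-\omega_\beta(q_x;\dot k)$. Multiplying by $x$ and
summing by parts, we find
\begin{equation}
 -\frac{\dd}{\dd\beta}\,\omega_\beta(b)=\sum_x\omega_\beta(b_x;k)
 =\sum_x\omega_\beta(q_x;j).
\label{mazur}
\end{equation}
The hypothesis of Theorem~\ref{thchain} thus holds as soon as the current $j$
overlaps with a local conserved charge in one such state. This is the usual
sufficient condition for a non-zero Drude weight~\cite{maz,znp}.

For the XYZ chain, $k=h=\sum_{a=1}^3J_a\sigma^a_0\sigma^a_1$ in terms of Pauli
matrices, the energy current $j=i[h_{-1},h_0]$ is itself a conserved
density~\cite{gm}. With $q=j$ and $\beta=0$ the right hand side
of~(\ref{mazur}) equals $8(J_1^2J_2^2+J_2^2J_3^2+J_3^2J_1^2)$. The dynamical
entropy is therefore positive at every temperature, including the tracial
state, whenever two of the couplings are non-zero. This includes the
Heisenberg ferromagnet and antiferromagnet and leaves out only the classical
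Ising chain.

The Hubbard chain at half filling becomes a spin chain by the Jordan--Wigner
transformation. Its energy current has the form $j'+\frac U2j''$, while
$j'+Uj''$ is a conserved density~\cite{znp}. Here $j'\ne0$ is a hopping term
between next-nearest neighbours and $j''$ is quartic, and their translates are
orthogonal to each other in the tracial state. The overlap is strictly
positive, so the entropy is positive for every $U$ and every temperature.

Finally, take $J_1=J_2\ne0$, $J_3\ne0$ and $k=\sigma^3$. This describes
spinless Fermions with a nearest-neighbour interaction, and the $\omega_\beta$
are the homogeneous states used in~\cite{afhv}. With the energy current as
$q$, the overlap~(\ref{mazur}) is a non-zero multiple of $m(1-m^2)$, where
$m=\omega_\beta(\sigma^3)$. It does not vanish identically, so the entropy is
positive at every filling strictly between 0 and 1. As $k$ lives on one site,
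the error term in~(\ref{clausius}) is absent and
$\beta'\,\delta K\le\delta S\le\beta\,\delta K$. The proof then also shows that
the net number of particles exchanged between the chain and the resetting
device grows linearly in time.

\end{document}
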